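\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[round]{natbib}

\DeclareMathOperator*{\minext}{min-ext}
\DeclareMathOperator{\maxflow}{max-flow}
\DeclareMathOperator{\mincut}{min-cut}
\DeclareMathOperator{\key}{key}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\title{Rounded Distances, Metric Extension Operators\\ and Vertex Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of \citet{MM} that cut and flow
sparsifiers of quality $O(\log k/\log\log k)$ on $k$ terminals can be constructed in
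polynomial time. As in their work, the algorithm is deterministic and finds an optimal
metric extension operator.

Earlier proofs invoke the $0$-extension theorem of Fakcharoenphol, Harrelson, Rao and
Talwar. We prove that theorem in half a page: we round all distances up to randomly
shifted powers of one number, send each vertex to a nearest terminal, and take the
expectation of a single inequality. The algorithm itself is one explicit linear program.
The proof gives quality $(2+o(1))\ln k/\ln\ln k$, and the same bound in the Lipschitz
extension theorem of Lee and Naor.
\end{abstract}

\section{Introduction}
In this paper, we revisit the construction of \emph{vertex sparsifiers}, a notion due to
\citet{Moitra} and \citet{LM}. We are given a weighted graph $G=(V,\alpha)$ and a set
$U\subset V$ of $k$ terminals. The goal is to find a graph $H=(U,\beta)$ on the terminals
alone that preserves, up to a factor $Q$, all minimum cuts between sets of terminals or,
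more generally, all multi-commodity flows between terminals. The factor $Q$ is called the
quality of $H$. For example, to estimate the congestion needed to route some traffic
between $k$ sites of a large network, it is then enough to solve a problem on $k$ vertices.

\citet{Moitra} and \citet{LM} showed that quality $O(\log k/\log\log k)$ is always
attainable. The main theorem of \citet{MM} is that it is attainable in polynomial time.
They derive it from two statements: there is a \emph{metric extension operator} with
distortion $O(\log k/\log\log k)$, and an optimal operator can be computed efficiently.
Their algorithm solves a convex program by means of two separation oracles. Sparsifiers of
the same quality were constructed independently by \citet{CLLM}, who use a linear program
with earthmover constraints, and by \citet{EGK}, who use an algorithmic transfer between
distances and capacities.

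In all three papers, the bound $O(\log k/\log\log k)$ is imported from the $0$-extension
theorem of \citet{FHRT}, so a complete proof has to include a proof of that theorem. It
refines the random partitions of \citet{CKR} by also choosing a random scale, and it is
proved by estimating the probability that two vertices are separated. Its analytic
counterpart is due to \citet{LN}. The streamlined proof of the latter by \citet{Basso}
builds padded decompositions, turns them into one extension for each scale, and averages
over about $\log\log k$ scales. \citet{GT} gave a simple rule that needs no scales, but its
guarantee is $O(\log k)$.

We prove the main theorem of \citet{MM}, including both statements about operators and the
$0$-extension theorem. We use without proof only three standard facts about linear
programs: Farkas' lemma, the minimax theorem, and solvability in polynomial time. With
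$h_k=1+\frac12+\dots+\frac1k$, the quality we get is
$$Q(k)=1+\frac{3h_k}{\ln(1+h_k)}=O\left(\frac{\log k}{\log\log k}\right).$$
In Section~\ref{sec:lip}, we note that the theorem of \citet{LN} follows with the same
constant. The second part of \citet{MM}, which expresses the optimal quality through
Lipschitz extendability constants and proves lower bounds, consists of separate results
that we do not treat here.

\medskip
\textbf{Overview of the Proof.}
Given a metric $d$ on $V$, we need a random map $f:V\to U$ that fixes the terminals and
stretches every distance by at most $Q(k)$ in expectation. We round all distances up to a
randomly shifted geometric sequence with a large ratio $R$. Every vertex goes to the
terminal at the least rounded distance, and ties are broken by a random order. The
analysis plays two properties of rounding against each other.
\begin{itemize}
\item \emph{On average, rounding is linear.} It multiplies every number, and hence every
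difference, by exactly $(R-1)/\ln R$.
\item \emph{Distinct rounded values are far apart.} Their difference is at least $R-1$
times the smaller one.
\end{itemize}
If $x$ and $y$ choose different terminals, then they disagree about the rounded distance
to one of these terminals. By the second property, we can charge the distance to that
terminal to a $1/(R-1)$ fraction of the disagreement. By the first, this fraction has
expectation at most $d(x,y)/\ln R$. On average only $h_k$ terminals can be charged, and we
take $R\approx h_k$. We never estimate a separation probability, sum over scales, or
distinguish short edges from long ones.

The minimax theorem turns these random maps into one operator. Finally, the conditions
that define an operator are inequalities that must hold for all metrics. Farkas' lemma
replaces each of them by polynomially many linear constraints, so no separation oracle is
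needed.

Several ingredients are borrowed. The random order and the harmonic sum come from
\citet{CKR}. The idea of gaining a factor of $\log\log k$ by letting a vertex go well
beyond its nearest terminal comes from \citet{FHRT}, and our rule is a variant of theirs
in which one shift replaces the separate choices of radius and scale. Randomly shifted
geometric sequences and the formula for their mean are familiar from online search
\citep{KRT}; see also \citet{FRT}. The minimax step follows \citet{Moitra} and \citet{MM}.
Our contribution is the one-step form of the rule and its analysis by
inequality~\eqref{eq:main} below, together with the explicit linear program for the
optimal operator.

\section{Preliminaries}
In this section, we fix notation. A weighted graph $G=(V,\alpha)$ has a nonnegative weight
$\alpha_{xy}$ on every unordered pair of distinct vertices. Weights given to an algorithm
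are rational. Throughout, $U\subset V$ and $k=|U|\geq 2$.

\subsection{Cut and Flow Sparsifiers}
For a nonempty set $S\subsetneq U$, let $\mincut(G,S)$ be the least weight of a cut
$(T,V\setminus T)$ with $T\cap U=S$. A \emph{demand vector} $\gamma$ assigns a number
$\gamma_{pq}\geq0$ to every pair of terminals. It is \emph{routable} in $G$ if we can
simultaneously send $\gamma_{pq}$ units of fractional flow between all pairs $p,q$, with
total load at most $\alpha_{xy}$ on every edge $xy$. For $\gamma\neq 0$, let
$\maxflow(G,\gamma)$ be the largest $t$ such that $t\gamma$ is routable.

\begin{definition}[\citealp{Moitra,LM}]
A graph $H=(U,\beta)$ is a $Q$-quality cut sparsifier of $G$ if for all $S$,
$$\mincut(G,S)\leq \sum_{p\in S,\; q\in U\setminus S}\beta_{pq}\leq Q\cdot\mincut(G,S).$$
It is a $Q$-quality flow sparsifier of $G$ if for all $\gamma$,
$$\maxflow(G,\gamma)\leq\maxflow(H,\gamma)\leq Q\cdot\maxflow(G,\gamma).$$
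\end{definition}

\subsection{Metrics and Metric Inequalities}
We allow distinct points of a metric space to be at distance zero. Let $\calD_V$ and
$\calD_U$ be the cones of metrics on $V$ and on $U$. For real vectors $a$ and $b$ indexed
by pairs of vertices, we write $a(d)=\sum_{\{x,y\}}a_{xy}\,d(x,y)$, and
$$a\preceq b\qquad\text{if}\qquad a(d)\leq b(d)\ \text{ for every } d\in\calD_V.$$

A \emph{$0$-extension} is a map $f:V\to U$ that fixes every terminal. If $d\in\calD_U$,
then $d(f(x),f(y))$ is a metric on $V$ that extends $d$. Thus the metrics on $U$ are
exactly the restrictions of metrics on $V$. We pad vectors indexed by pairs of terminals
with zeros. For two such vectors, the relation $\preceq$ is the same whether we test it on
$\calD_U$ or on $\calD_V$.

We shall use the standard duality for flows, and include its proof for completeness.

\begin{lemma}[\citealp{Iri,OK}]\label{lem:dual}
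A demand vector $\gamma$ is routable in $G=(V,\alpha)$ if and only if $\gamma\preceq\alpha$.
\end{lemma}
\begin{proof}
In a metric $d$, every path from $p$ to $q$ has length at least $d(p,q)$. So if $\gamma$
is routable, then $\gamma(d)\leq\alpha(d)$. Suppose that $\gamma$ is not routable. The
capacity vectors in which $\gamma$ is routable form a nonempty polyhedron $K$ that misses
$\alpha$. Hence there is a vector $\ell$ with $\alpha(\ell)<a(\ell)$ for all $a\in K$.
Since $K$ is closed under increasing coordinates, $\ell\geq0$. Let $d$ be the shortest
path metric of the lengths $\ell$ in the complete graph on $V$, and let $a\in K$ be the
load obtained by routing $\gamma$ along shortest paths. Then
$\alpha(d)\leq\alpha(\ell)<a(\ell)=\gamma(d)$.
\end{proof}

\section{Metric Extension Operators}
In this section, we recall metric extension operators and show that they give sparsifiers.
For $d\in\calD_U$, let $\minext_{U\to V}(d,\alpha)$ be the least value of $\alpha(d')$
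over the metrics $d'\in\calD_V$ that extend $d$.

\begin{definition}[\citealp{MM}]
A metric extension operator $\phi$ consists of nonnegative vectors $\phi_{xy}$, one for
each pair of vertices and each indexed by pairs of terminals, such that for every
$d\in\calD_U$ the formula
$$\phi(d)(x,y)=\phi_{xy}(d)$$
defines a metric on $V$ that extends $d$. For $Q\geq1$, the operator has distortion at
most $Q$ if $\alpha(\phi(d))\leq Q\cdot\minext_{U\to V}(d,\alpha)$ for every $d\in\calD_U$.
\end{definition}

Put $\beta^\phi=\sum_{\{x,y\}}\alpha_{xy}\phi_{xy}$, so that
$\beta^\phi(d)=\alpha(\phi(d))$. The distortion bound says that
$\beta^\phi(d)\leq Q\alpha(d')$ for every $d\in\calD_U$ and every extension $d'$ of $d$.
In other words,
\begin{equation}\label{eq:distortion}
\phi\text{ has distortion at most }Q\quad\Longleftrightarrow\quad\beta^\phi\preceq Q\alpha.
\end{equation}

\begin{lemma}\label{lem:sparsifier}
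If a metric extension operator $\phi$ has distortion at most $Q$, then $H=(U,\beta^\phi)$
is a $Q$-quality flow sparsifier and a $Q$-quality cut sparsifier of $G$.
\end{lemma}
\begin{proof}
Write $\beta=\beta^\phi$. For flows, we apply Lemma~\ref{lem:dual} to $G$ and to $H$. If
$\gamma$ is routable in $G$, then for every $d\in\calD_U$,
$$\gamma(d)=\gamma(\phi(d))\leq\alpha(\phi(d))=\beta(d),$$
so $\gamma$ is routable in $H$. If $\gamma$ is routable in $H$, then
$\gamma\preceq\beta\preceq Q\alpha$, so $\gamma/Q$ is routable in $G$.

For cuts, let $\delta_S\in\calD_U$ and $\delta_T\in\calD_V$ be the cut metrics of
$S\subset U$ and $T\subset V$; they equal $1$ on separated pairs and $0$ on the others.
If $T\cap U=S$, then $\beta(\delta_S)=\beta(\delta_T)\leq Q\alpha(\delta_T)$, which gives
the upper bound. For the lower bound, let $d=\phi(\delta_S)$, fix $p\in S$, and let
$T=\{x:d(p,x)\leq\tau\}$ with $\tau$ uniform in $(0,1)$. Then $T\cap U=S$, and $T$
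separates $x$ from $y$ with probability at most $d(x,y)$. Hence
$\mincut(G,S)\leq\alpha(d)=\beta(\delta_S)$.
\end{proof}

The main theorem now reduces to the results of the next section.

\begin{theorem}\label{thm:main}
Given a weighted graph $G=(V,\alpha)$ and a set $U\subset V$ of $k$ terminals, one can
compute in deterministic polynomial time a graph $H=(U,\beta)$ that is both a flow
sparsifier and a cut sparsifier of $G$ of quality $Q(k)=O(\log k/\log\log k)$.
\end{theorem}
\begin{proof}
Compute an operator $\phi$ of least distortion (Theorem~\ref{thm:lp}) and output
$(U,\beta^\phi)$. The distortion is at most $Q(k)$ by Theorem~\ref{thm:exists}, and
Lemma~\ref{lem:sparsifier} applies.
\end{proof}

\section{Algorithms}
In this section, we construct a random $0$-extension of small stretch
(Theorem~\ref{thm:round}), deduce that good operators exist (Theorem~\ref{thm:exists}),
and show how to find the best one (Theorem~\ref{thm:lp}).

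\subsection{Rounding Distances}

\begin{theorem}\label{thm:round}
Let $(V,d)$ be a metric space, $U$ be a $k$-point subset of $V$, and $R>1$. There is a
random $0$-extension $f:V\to U$ such that for all $x,y\in V$,
$$\Exp\, d(f(x),f(y))\leq\left(1+\frac{R-1+2h_k}{\ln R}\right)d(x,y).$$
For $R=1+h_k$, the factor on the right equals $Q(k)$.
\end{theorem}
\begin{proof}
Choose $\theta\in[0,1)$ and a bijection $\pi:U\to\{1,\dots,k\}$ uniformly and
independently. For $t>0$, let $\rho(t)$ be the least number of the form $R^{m+\theta}$,
$m\in\mathbb{Z}$, that is at least $t$. Let $\rho(0)=0$. Define $f(x)$ to be the terminal
$p$ for which
$$\key(x,p)=\bigl(\rho(d(x,p)),\;\pi(p)\bigr)$$
is lexicographically smallest. The rounded distance from $x$ to $f(x)$ is then
$r_x=\rho(d(x,U))$, so $d(x,f(x))\leq r_x$.

For $t>0$ we have $\rho(t)=tR^u$, where $u=(\theta-\log_R t)\bmod 1$ is uniform in
$[0,1)$. Hence $\Exp\,\rho(t)=\lambda t$ for all $t\geq0$, where $\lambda=(R-1)/\ln R$.
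Since $\rho$ is nondecreasing,
\begin{equation}\label{eq:linear}
\Exp\,|\rho(s)-\rho(t)|=\lambda\,|s-t|\qquad\text{for all } s,t\geq0.
\end{equation}

Fix $x,y\in V$. List the terminals in a fixed order of nondecreasing distance from the set
$\{x,y\}$. Call a terminal a \emph{record} if its value of $\pi$ is smaller than that of
every terminal listed before it. Let $\Delta_p=|\rho(d(x,p))-\rho(d(y,p))|$. We claim that
for every $\theta$ and $\pi$,
\begin{equation}\label{eq:main}
d(f(x),f(y))\;\leq\; d(x,y)+|r_x-r_y|+\frac{2}{R-1}\sum_{p\text{ is a record}}\Delta_p.
\end{equation}
We may assume that $f(x)\neq f(y)$. Consider the smallest of all the keys of $x$ and $y$.
Since the claim is symmetric, we may assume that it is $\key(x,p)$. Then $p=f(x)$, and we
make two observations.
\begin{itemize}
\item \emph{The terminal $p$ is a record.} If $q$ is listed before $p$, then
$d(z,q)\leq d(x,p)$ for some $z\in\{x,y\}$. So $\pi(q)<\pi(p)$ would give
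$\key(z,q)<\key(x,p)$.
\item \emph{We have $\Delta_p\geq(R-1)r_x$.} Since $y$ does not choose $p$, we have
$\key(y,p)>\key(x,p)$, that is, $\rho(d(y,p))>r_x$. Both sides are values of $\rho$, so
$\rho(d(y,p))\geq R\,r_x$.
\end{itemize}
Now \eqref{eq:main} follows from the triangle inequality:
$$d(f(x),f(y))\leq r_x+d(x,y)+r_y\leq d(x,y)+|r_x-r_y|+2r_x.$$

We take the expectation of \eqref{eq:main}. By \eqref{eq:linear}, $\Exp\,|r_x-r_y|$ and
each $\Exp\,\Delta_p$ are at most $\lambda\, d(x,y)$. The $j$-th terminal in the list is a
record with probability $1/j$. This event depends only on $\pi$, while $\Delta_p$ depends
only on $\theta$. Therefore,
$$\Exp\, d(f(x),f(y))\leq\Bigl(1+\lambda+\frac{2\lambda h_k}{R-1}\Bigr)d(x,y),$$
which is the required bound. Finally, $d(q,f(q))\leq r_q=0$ for every terminal $q$, so
resetting $f(q)=q$ changes none of the distances $d(f(x),f(y))$.
\end{proof}

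\subsection{Existence of Operators}

\begin{theorem}\label{thm:exists}
For every weighted graph $G=(V,\alpha)$ and every set $U\subset V$ of $k$ terminals, there
is a metric extension operator with distortion at most $Q(k)$.
\end{theorem}
\begin{proof}
Every $0$-extension $f$ gives a metric extension operator
$\phi^f(d)(x,y)=d(f(x),f(y))$, whose coefficients are $0$ and $1$. Let $P$ be the convex
hull of these finitely many operators; it consists of metric extension operators. Let $B$
be the polytope of metrics on $V$ with all distances at most $1$. The function
$$F(\phi,d)=\beta^\phi(d)-Q(k)\,\alpha(d)$$
on $P\times B$ is affine in each variable, so
$\min_\phi\max_d F=\max_d\min_\phi F$ by the minimax theorem \citep{Neumann}. For every
$d\in B$, the random map $f$ of Theorem~\ref{thm:round} satisfies
$$\Exp\, F(\phi^f,d)=\sum_{\{x,y\}}\alpha_{xy}\bigl(\Exp\, d(f(x),f(y))-Q(k)\,d(x,y)\bigr)\leq0.$$
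Hence some $\phi\in P$ has $F(\phi,d)\leq0$ for all $d\in B$ and, by scaling, for all
$d\in\calD_V$. By \eqref{eq:distortion}, its distortion is at most $Q(k)$.
\end{proof}

\subsection{Finding an Optimal Operator}

\begin{theorem}\label{thm:lp}
Given $G=(V,\alpha)$ and $U\subset V$, a metric extension operator of least distortion can
be found by solving one linear program of polynomial size, and hence in deterministic
polynomial time.
\end{theorem}
\begin{proof}
Let $e_{pq}$ be the unit vector of the pair $\{p,q\}$. Consider the following program in
the variables $Q\geq1$ and $\phi_{xy}\geq0$.

\medskip\hrule\medskip
\noindent\textbf{minimize:} $Q$

\noindent\textbf{subject to:}
\begin{align*}
\phi_{pq}&=e_{pq}&&\text{for all distinct } p,q\in U,\\
\phi_{xz}&\preceq\phi_{xy}+\phi_{yz}&&\text{for all distinct } x,y,z\in V,\\
\textstyle\sum_{\{x,y\}}\alpha_{xy}\phi_{xy}&\preceq Q\alpha.
\end{align*}
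\hrule\medskip

\noindent The first line holds if and only if $\phi(d)$ agrees with $d$ on $U$ for every
$d\in\calD_U$. (For the ``if'' part, note that $\calD_U$ has nonempty interior: it
contains all vectors with entries in $[1,2]$.) The second line says that every $\phi(d)$
satisfies the triangle inequality. The third is \eqref{eq:distortion}. So the feasible
solutions are exactly the pairs $(Q,\phi)$ in which $\phi$ is a metric extension operator
with distortion at most $Q$.

Let $n=|V|$, and write $\calD_V=\{d:Md\geq0\}$, where the $O(n^3)$ rows of the matrix $M$
express nonnegativity and the triangle inequalities. By Farkas' lemma,
$$a\preceq b\quad\Longleftrightarrow\quad b-a=M^{\top}w\ \text{ for some vector } w\geq0.$$
We make this substitution, with a new vector of variables $w$, in each of the $O(n^3)$
relations $\preceq$. The result is a linear program of polynomial size. It is feasible by
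Theorem~\ref{thm:exists} and bounded since $Q\geq1$, so an optimal solution exists and can
be found in polynomial time \citep{Khachiyan}.
\end{proof}

\begin{remark}\label{rem:constant}
The operator we compute is optimal, so every better bound on $0$-extensions improves the
guarantee of the same algorithm. Taking $R=h_k/\ln h_k$ in Theorem~\ref{thm:round} replaces
$Q(k)$ by $(2+o(1))\ln k/\ln\ln k$. More generally, the proof of Theorem~\ref{thm:exists}
gives distortion $Q$ whenever every $d\in\calD_V$ admits a $0$-extension $f$ with
$\sum\alpha_{xy}\,d(f(x),f(y))\leq Q\alpha(d)$. This is the statement that \citet{MM}
combine with known $0$-extension bounds to get quality $O(r^2)$ for graphs with no
$K_{r,r}$ minor and $O(\log g)$ for graphs of genus $g$.
\end{remark}

\section{Lipschitz Extendability}\label{sec:lip}
The proof of Theorem~\ref{thm:round} does not require $V$ to be finite. It therefore also
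gives the extension theorem of \citet{LN}.

\begin{corollary}
Let $U$ be a $k$-point subset of a metric space $(V,d)$, and let $Z$ be a normed space.
Every $1$-Lipschitz map $g:U\to Z$ has a $Q(k)$-Lipschitz extension $\tilde g:V\to Z$.
\end{corollary}
\begin{proof}
Take $f$ from Theorem~\ref{thm:round} and let $\tilde g(x)=\Exp\, g(f(x))$. Then
$\tilde g=g$ on $U$, and
$\|\tilde g(x)-\tilde g(y)\|\leq\Exp\, d(f(x),f(y))\leq Q(k)\,d(x,y)$.
\end{proof}

As in Remark~\ref{rem:constant}, the constant can be taken to be $(2+o(1))\ln k/\ln\ln k$.
The explicit constant obtained by \citet{Basso} is $600\log k/\log\log k$. There is little
room to improve Theorem~\ref{thm:round} itself: the integrality gap of \citet{CZ} rules
out stretch $O(\log^{1-\varepsilon}k)$ for every fixed $\varepsilon>0$.

\end{document}
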